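# Benign Overfitting and Double Descent in Over-Parameterized Autoregression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theory of benign overfitting for time-series regression takes the noise to be independent of the covariates, which excludes autoregression. We analyze the minimum-norm least squares autoregression with $p$ lags and $n$ equations, fitted to one path of a possibly non-Gaussian linear process, for every limit of $p/n$. There is an all-or-nothing transition. Each coefficient is estimated consistently below the interpolation threshold, and each estimate tends to zero above it. The risk on an independent path follows a universal double descent curve that differs from the curve for independent data, and interpolation is benign for this risk only if the series is white noise. For forecasting the observed path the conclusion is reversed: the average excess error vanishes for every process in the class whenever $1\ll n\ll p$. We also find the limit of this error at finite ratios. The proofs rest on a new invertibility estimate for rectangular random Toeplitz matrices, which shows that their normalized smallest singular value is $\exp(-\Theta(\sqrt{\log n}))$ in the Gaussian case.

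## 1. Introduction

We study an autoregression that may have more lags than equations. Let $\{y_t\}$ be a stationary series with independent innovations $\{\xi_t\}$ and unknown coefficients $\beta^*$:
$$
y_t=\sum_{j\ge1}\beta_j^*y_{t-j}+\xi_t .
$$
From one path of length $n+p$ we regress $y_t$ on $x_t=(y_{t-1},\dots,y_{t-p})$ at $n$ consecutive times, and we take the least squares solution $\hat\beta$ of minimum norm. We ask what $\hat\beta$ learns and how well it predicts as $n,p\to\infty$.

For independent samples these questions are well understood [3, 13, 22]. Nakakita and Imaizumi [19] extended the risk bounds to Gaussian time series whose noise is independent of the entire covariate process. They found that the interpolator implicitly removes temporal correlation, so that the bounds for independent data survive under a coherence condition.

Autoregression raises three further difficulties. First, the noise in one equation is part of the covariates of all later equations, so the usual bias–variance decomposition fails. Second, the design is a Toeplitz matrix with only about $n+p$ random entries. Its normalized smallest singular value tends to zero even when $p/n$ stays away from one [20]. Third, a forecaster predicts the continuation of the observed path, which is not independent of the sample.

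Our results are as follows.

1. If $p/n\to\gamma<1$, every coefficient is estimated consistently. If $\gamma>1$, the estimator is asymptotically the one that would be fitted to the innovations, so it loses all dependence on $\beta^*$ (Theorem 1).
2. The risk on an independent path converges for every $\gamma\neq1$ and diverges at $\gamma=1$. The limit is given by one curve that depends neither on the dynamics nor on the innovation law (Theorems 1 and 2).
3. The interpolator nevertheless forecasts its own path optimally, on average over forecast origins, as soon as $n\to\infty$ and $p/n\to\infty$ (Theorem 4).

Two estimates replace the missing spectral gap. The first shows that a rectangular Toeplitz matrix is nearly singular at only a small set of frequencies. The second shows that the fitted filter cannot concentrate on a small set of frequencies.

### 1.1 Related studies

*Over-parameterization with dependent data.* Besides [19], ridge regression with correlated samples and exogenous noise is treated in [2, 18], and factor models are treated in [8, 17]. The extension of benign overfitting to dynamical systems is listed as an open direction in [15]. The closest result is due to Liao, Ma, Neuhierl and Shi [17, Proposition 2]: on a sample of length $T$, the ridgeless forecasts of orders $p$ and $T-p$ coincide. Our proof of Theorem 4 uses the transposition behind this symmetry. The symmetry does not evaluate the forecast error, and it does not describe $\hat\beta$ or its risk on an independent path.

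*Long autoregressions.* The classical theory [4, 14, 21] concerns orders below the square root of the sample size. In that range, Ing and Wei [14] showed that the prediction errors on the observed path and on an independent path agree asymptotically. Together with [17], their work gives benign forecasts when $n^{2+\epsilon}\lesssim p$. For proportional orders, Broersen and Wensink [6] proposed empirical formulas based on simulation. We confirm the limit of their least squares formulas through third order in $p/n$.

*Random Toeplitz matrices.* Our moment calculation follows the volume method of Bryc, Dembo and Jiang [7]. Onatski and Kargin [20] proved that the normalized smallest singular value of a rectangular Gaussian Toeplitz matrix tends to zero, with a rate bound. They obtained a polynomial lower bound in the circulant case. Theorem 5 determines the order of its logarithm.

### 1.2 Organization

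Section 2 gives the setting. Section 3 treats the risk on an independent path, and Section 4 treats forecasts of the observed path. Section 5 outlines the proofs, Section 6 gives examples, and Section 7 concludes. The proofs are in the appendix.

### 1.3 Notation

Vectors are sequences on $\mathbb Z$, extended by zero, and $e_j$ is the $j$th unit vector. Intervals of indices consist of integers. We write $u*v$ for convolution, $\|u\|$ for the Euclidean norm, and $\|u\|_I$ for the norm of the restriction to $I$. The Fourier transform is $\tilde u(\omega)=\sum_ju_je^{ij\omega}$. Integrals and norms $\|\cdot\|_q$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ use the uniform probability measure. Limits of random variables are in probability. The constants $c,C$, and those implicit in $\lesssim$, may depend on the process and on the parameter $\delta$ of Section 5.

## 2. Setting and assumption

### 2.1 Linear process

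**Assumption 1.** We have $y=\psi*\xi$, where $\psi=(\psi_j)_{j\ge0}$ is absolutely summable, $\psi_0=1$, and $\sum_j\psi_j\zeta^j\ne0$ for $|\zeta|\le1$. The $\xi_t$ are i.i.d. with mean zero and variance one. Their law satisfies a Poincaré inequality $\operatorname{Var}f(\xi_0)\le C\,\mathbb Ef'(\xi_0)^2$.

This covers every causal invertible ARMA process with Gaussian, uniform, Laplace or other log-concave innovations. Unit variance is only a normalization. By Wiener's lemma, $\psi$ has an absolutely summable convolution inverse $\alpha=(1,-\beta_1^*,-\beta_2^*,\dots)$.

### 2.2 Estimator and risk

Let $X=(y_{t-j})_{1\le t\le n,\,1\le j\le p}$ and $Y=(y_1,\dots,y_n)^\top$. The estimator and its prediction error filter are
$$
\hat\beta=X^\dagger Y,\qquad a=(1,-\hat\beta_1,\dots,-\hat\beta_p).
$$
We write $a^\xi$ for the filter obtained by applying the same procedure to $\xi$ in place of $y$. For an independent copy $y^*$ of the process, the excess risk is
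$$
R(\hat\beta)=\mathbb E^*\Big[\Big(y_0^*-\sum_{j=1}^p\hat\beta_jy^*_{-j}\Big)^2\Big]-1=\|\psi*a\|^2-1 .
$$

### 2.3 The limiting curve

Let $\sigma$ be a permutation of $\{1,\dots,m\}$. For $s\in\mathbb R^m$, define recursively
$$
j_1=0,\qquad t_l=j_l+s_l,\qquad j_{l+1}=t_l-s_{\sigma(l)} .
$$
Let $V_\sigma(\gamma)$ be the volume of the set of $s$ for which every $t_l$ lies in $[0,1]$ and every $j_l$ lies in $[0,\gamma]$.

**Definition 1.** For $0\le\gamma<\infty$, let $\mu_\gamma$ be the probability measure on $[0,\infty)$ whose $m$th moment is $\sum_\sigma V_\sigma(\gamma)$. For $\gamma<1$, set
$$
r(\gamma)=\Big(\int x^{-1}d\mu_\gamma\Big)^{-1},\qquad D(\gamma)=r(\gamma)^2\int x^{-2}d\mu_\gamma .
$$
For $1<\gamma<\infty$, set $D(\gamma)=1/\mu_\gamma(\{0\})$. Finally, set $D(\infty)=1$.

Lemma 8 shows that $\mu_\gamma$ exists and is unique. That $r$ and $D$ are positive and finite is part of Theorem 1.

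## 3. Asymptotic risk analysis

### 3.1 Limit of the excess risk

**Theorem 1.** *Suppose that Assumption 1 holds, $n,p\to\infty$, and $p/n\to\gamma\in[0,\infty]$.*

*(i) If $\gamma<1$, then $\|\psi*a-a^\xi\|\to0$, and $\hat\beta_j\to\beta_j^*$ for every fixed $j$. Moreover,*
$$
n^{-1}\|Y-X\hat\beta\|^2\to r(\gamma)>0,\qquad R(\hat\beta)\to D(\gamma)-1<\infty .
$$

*(ii) If $\gamma>1$, then $X\hat\beta=Y$ with probability tending to one, $\|a-a^\xi\|\to0$, and $\hat\beta_j\to0$ for every fixed $j$. Moreover,*
$$
\|a\|^2\to D(\gamma)<\infty,\qquad R(\hat\beta)\to\operatorname{Var}(y_0)\,D(\gamma)-1 .
$$

*(iii) If $\gamma=1$, then $R(\hat\beta)\to\infty$.*

For independent isotropic Gaussian covariates, $\mathbb E\hat\beta=(n/p)\beta^*$ when $p>n$, so the signal fades gradually. In an autoregression it disappears as soon as the threshold is crossed.

**Remark 1** (implicit decorrelation). An interpolator is unchanged when its equations are mixed by an invertible matrix. This is the decorrelation observed in [19]. In an autoregression, mixing the equations by the filter $\alpha$ turns $y$ into $\xi$, apart from boundary effects. Decorrelation therefore removes the signal itself.

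### 3.2 Double descent

**Theorem 2.** *The function $r$ is continuous and non-increasing on $[0,1)$, and $D$ is continuous on $[0,1)\cup(1,\infty]$. In addition:*

*(i) For $0<\gamma<1$,*
$$
\log D(1/\gamma)=\gamma+\int_0^\gamma\log\frac{r(s)}{r(\gamma)}\,ds. \tag{1}
$$

*(ii) We have $D(0)=D(\infty)=1$, and $D>1$ elsewhere. As $\gamma\to1$ from either side, $D(\gamma)\to\infty$. As $\gamma\uparrow1$, we have $r(\gamma)\to0$, and $D(1/\gamma)r(\gamma)$ has a positive finite limit.*

*(iii) As $\gamma\to0$,*
$$
r(\gamma)=\sqrt{\frac{1-\gamma}{1+\gamma}}+O(\gamma^4),\qquad
D(\gamma)=\sqrt{\frac{1+\gamma}{1-\gamma}}+O(\gamma^4),\qquad
D(1/\gamma)=\frac{e^\gamma}{\sqrt{1-\gamma^2}}+O(\gamma^5).
$$

Since $\operatorname{Var}(y_0)=\|\psi\|^2$ exceeds one unless $\beta^*=0$, the two theorems characterize consistency.

**Corollary 3.** *In the setting of Theorem 1, $R(\hat\beta)\to0$ if and only if either $\gamma=0$, or $\gamma=\infty$ and $\beta^*=0$.*

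## 4. Benign overfitting: forecasting analysis

We now forecast the observed path. Given $y_1,\dots,y_{n+p}$, fit $p$ lags to the last $n$ values, and let $\hat y_{n,p}=\sum_{j\le p}\hat\beta_jy_{n+p+1-j}$. The gap from the optimal forecast is
$$
\Delta_{n,p}=\mathbb E[y_{n+p+1}\mid y_t,\ t\le n+p]-\hat y_{n,p}.
$$
As observations arrive, we keep $n$ fixed and use all remaining history as lags. The average excess forecast error is
$$
\bar R_n(P,P')=\frac1{P'-P}\sum_{P\le p<P'}\Delta_{n,p}^2 .
$$

**Theorem 4.** *Suppose that Assumption 1 holds and $n\to\infty$.*

*(i) If $P/n\to\infty$, then $\bar R_n(P,2P)\to0$. In particular, for every $\epsilon>0$, all but $o(P)$ of the orders $p\in[P,2P)$ satisfy $\mathbb P(|\Delta_{n,p}|>\epsilon)\le\epsilon$.*

*(ii) If $P/n\to\tau$ and $P'/n\to\tau'$ with $1<\tau<\tau'<\infty$, then*
$$
\bar R_n(P,P')\to\frac1{\tau'-\tau}\int_\tau^{\tau'}D(s)\,d\big[s\,r(1/s)\big]-1 .
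$$
*For $\tau'=2\tau$, this limit diverges as $\tau\downarrow1$, and it equals $(\log2)/\tau+O(\tau^{-2})$ as $\tau\to\infty$.*

Part (i) needs no logarithmic margin between $p$ and $n$. Part (ii) shows that a large constant ratio does not suffice. By the symmetry of [17], the theorem also describes ordinary least squares of order $n$ on a growing sample.

To see why Theorems 1 and 4 are compatible, write the forecast from a lag vector $x$ as $(Xx/p)^\top(XX^\top/p)^{-1}Y$. If $x$ comes from the observed path, then $Xx/p$ and $XX^\top/p$ consist of sample autocovariances. The formula then imitates the best linear predictor based on $Y$. If $x$ comes from an independent path, then $Xx/p$ is only noise.

## 5. Proof outline

Fix $\delta\in(0,1)$ and a large integer $M$, and let
$$
H_{N,k}=M^{-1/2}(y_{t-j})_{1\le t\le N,\ 0\le j\le k}.
$$
The moment method handles regularized inverses of such matrices. The regularization cannot be removed by means of a spectral gap, as the following result shows.

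**Theorem 5.** *Suppose that Assumption 1 holds and $k\le(1-\delta)M$. With probability tending to one,*
$$
s_{\min}(H_{M,k})\ge\exp(-C\sqrt{\log M}).
$$
*If $y$ is Gaussian white noise and $k\ge\delta M$, then also $s_{\min}(H_{M,k})\le\exp(-c\sqrt{\log M})$ with probability tending to one.*

We must therefore show that the fitted filter avoids the small singular directions. For $H=H_{N,k}$, call real vectors $u$ on $[0,k]$ and $v$ on $[1,N]$ a *boundary pair* if
$$
(Hu)_t=v_t\quad(1\le t<N),\qquad (H^\top v)_j=0\quad(1\le j\le k).
$$
A least squares filter and its residual form such a pair. After transposition, an interpolating filter is the second member of such a pair.

**Proposition 6.** *Under Assumption 1 there are $q>2$ and $\Gamma=\Gamma_M=O_P(1)$ such that the following hold simultaneously for all $H=H_{N,k}$ with $k\le(1-\delta)M$ and $M\le N\le2M$.*

*(a) For all real $u,b$ on $[0,k]$, we have $|\langle u,b\rangle|\le\Gamma\|Hu\|\,\|\tilde b\|_q$.*

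*(b) Every boundary pair satisfies $\|\tilde u\|_q+\|\tilde v\|_q\le\Gamma\|v\|$.*

*Both statements are asserted on an event whose probability tends to one.*

For (a), we localize a near-null vector at one frequency. Its small-ball probability and the entropy of such vectors are governed by the same logarithmic integral, multiplied by the number of rows and the number of columns respectively. The surplus of rows then makes a union bound succeed.

For (b), filtering commutes with $H$ except near the ends of the two index intervals. This gives a reverse Hölder inequality. We apply Gehring's argument [10] above a random minimal radius, a device from stochastic homogenization [1, 11].

## 6. Example

### 6.1 White noise

For $y=\xi$, Theorems 1 and 2 give
$$
R(\hat\beta)\to\gamma+\tfrac12\gamma^2+\tfrac12\gamma^3+O(\gamma^4).
$$
Independent covariates with the same covariance give $\gamma/(1-\gamma)$ [13]. The two curves therefore differ even when the series has no serial dependence.

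With $T=n+p$, the empirical formulas of [6] for the prediction and training errors are $\prod_{i\le p}\big(1\pm(T+2-2i)^{-1}\big)$. These products converge to the two square roots in Theorem 2(iii).

### 6.2 First-order autoregression

Let $y_t=\phi y_{t-1}+\xi_t$ with $0<|\phi|<1$. Then $\hat\beta_1\to\phi$ if $p/n\to0.99$, whereas $\hat\beta_1\to0$ if $p/n\to1.01$. When $1\ll n\ll p$, the excess risk on an independent path tends to $\phi^2/(1-\phi^2)$, which is the excess risk of predicting zero. The average excess error on the observed path tends to zero.

## 7. Conclusion and discussion

Whether an interpolating autoregression overfits benignly depends on which path is predicted. It fails on an independent path whenever there is a signal. With enough lags, it is asymptotically optimal on its own path.

Several questions remain. Theorem 4 concerns averages over forecast origins and most lag orders, and we have not proved it at every single origin. We do not claim that the closed forms in Theorem 2(iii) are exact. Vector series, long memory and heavy tails lie outside Assumption 1.

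## Appendix A. Additional notation

On $\mathbb T$, let $|\theta|$ be the distance to zero, and put $\langle\theta\rangle=1+M|\theta|$. Then $\langle\theta+\theta'\rangle\le\langle\theta\rangle\langle\theta'\rangle$. For $F\ge0$, let $[F]_{\omega,h}$ be the mean of $F$ over the ball $B(\omega,h)$, and let $\mathcal MF(\omega)=\sup_h[F]_{\omega,h}$. Set
$$
\mathcal A_hF(\omega)=\int h^{-1}(1+|\theta|/h)^{-2}F(\omega+\theta)\,d\theta,\qquad\mathcal A=\mathcal A_{1/M}.
$$
The operator $\mathcal A$ is bounded on $L^2$, and
$$
\mathcal AF(\omega')\le\langle\omega-\omega'\rangle^2\mathcal AF(\omega),\qquad
\mathcal A_hF(\omega)\lesssim\sup_{h'\ge h}[F]_{\omega,h'}. \tag{2}
$$
A trigonometric polynomial $F$ of degree at most $2M$ satisfies $|F|\lesssim\mathcal A|F|$, by convolution with the de la Vallée Poussin kernel.

The Poincaré inequality tensorizes, passes to Lipschitz images, and implies exponential concentration [16]. Since $\xi\mapsto y$ is Lipschitz, every $1$-Lipschitz function $f$ of finitely many $y_t$ satisfies
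$$
\operatorname{Var}f\le C,\qquad\mathbb P(|f-\mathbb Ef|>t)\le Ce^{-ct}. \tag{3}
$$
For a polynomial $f$, applying the inequality to $f$ and to $(f-\mathbb Ef)^2$ gives
$$
\mathbb E|f-\mathbb Ef|^4\lesssim\mathbb E\|\nabla f\|^4. \tag{4}
$$

## Appendix B. Proofs of main theorems

We use Proposition 6 and Lemma 8. Their proofs do not depend on this appendix.

*Proof of Theorem 1.* Let $W=(y_{t-j})_{1\le t\le n,\,0\le j\le p}$ and $Q=W^\top W/n$. The filter $a$ has minimum norm among the minimizers of $\|Wb\|$ subject to $b_0=1$.

**(Step 1: a priori bounds)** Let $\gamma<1$, and apply Proposition 6 with $M=N=n$ and $k=p$. By (a), $Q$ is invertible and $b^\top Q^{-1}b\le\Gamma^2\|\tilde b\|_q^2$ for all $b$. Hence
$$
a=Q^{-1}e_0/(Q^{-1})_{00},\qquad\|Wa\|^2/n=1/(Q^{-1})_{00}.
$$
The pair $(a,Ha)$ is a boundary pair, and $\|Ha\|\le\|He_0\|=O_P(1)$. Taking $b=e_0$ and $b=a$, we obtain
$$
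\|\tilde a\|_q\le\Gamma\|He_0\|,\qquad(Q^{-3})_{00}=(Q^{-1})_{00}^2\,a^\top Q^{-1}a\le\Gamma^8\|He_0\|^2. \tag{5}
$$

Now let $\gamma>1$ and $M=p$. With both index orders reversed, $W^\top/\sqrt M$ is the matrix $H_{p+1,n-1}$ of a shifted series. Let $\Pi$ be the orthogonal projection onto $\ker W$, and write
$$
\Pi e_0=e_0+W^\top u/\sqrt M .
$$
After the reversal, $(u,\Pi e_0)$ is a boundary pair, so $\|u\|\le\Gamma\|\Pi e_0\|$. Coordinate $0$ of the last display gives $1\le\|\Pi e_0\|(1+\Gamma\|Y\|/\sqrt M)$. Thus $\Pi_{00}=\|\Pi e_0\|^2>0$. Interpolation is therefore possible, $a=\Pi e_0/\Pi_{00}$, and $\|a\|^2=1/\Pi_{00}$. It follows that
$$
\|a\|\le1+\Gamma\|Y\|/\sqrt M,\qquad\|\tilde a\|_q\le\Gamma\|a\|,\qquad(Q^\dagger)_{00}\le\|u\|^2\le\Gamma^2. \tag{6}
$$
If $\gamma=\infty$, then (6) gives $\|a-e_0\|\to0$, for $\xi$ as well as for $y$. This proves (ii) in that case, so we now assume $\gamma<\infty$.

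For $b$ on $[0,p]$ with $b_0=1$, we have $\langle a,b\rangle=\|a\|^2(1+\langle u,Wb\rangle/\sqrt M)$. Consequently,
$$
\|b-a\|^2\le\|b\|^2-\|a\|^2+2\Gamma\|a\|^2\|Wb\|/\sqrt M. \tag{7}
$$

In both regimes we also need a bound for filters. Let $\theta\in\ell^1$, and let an interval $I$ and the support of $b$ lie in $[-CM,CM]$. Parseval's identity and Hölder's inequality give
$$
M^{-1/2}\|\theta*\xi*b\|_I\le\Lambda\|\tilde b\|_q,\qquad\mathbb E\Lambda\lesssim\|\theta\|_{\ell^1}. \tag{8}
$$
Here $\Lambda$ is the $L^{2q/(q-2)}$ norm of the transform of $M^{-1/2}\theta*\xi$ restricted to $[-2CM,2CM]$. It does not depend on $b$ or $I$, and its mean is bounded by (3).

**(Step 2: white noise)** Let $y=\xi$ and fix $j\ge1$. By Lemma 8, the spectral measures of $Q$ at $e_0$ and at $(e_0\pm e_j)/\sqrt2$ converge weakly to $\mu_\gamma$. In particular, $((Q+\lambda)^{-1})_{j0}\to0$ for each $\lambda>0$.

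If $\gamma<1$, then (5) shows that $\int x^{-3}d\mu_\gamma$ is finite, uniformly on compact subsets of $[0,1)$. It also gives $(Q^{-i})_{00}\to\int x^{-i}d\mu_\gamma$ for $i=1,2$. Since $\|(Q^{-1}-(Q+\lambda)^{-1})e_0\|^2\le\lambda(Q^{-3})_{00}$, we conclude that
$$
\|Wa^\xi\|^2/n\to r(\gamma),\qquad\|a^\xi\|^2\to D(\gamma),\qquad a_j^\xi\to0 .
$$

If $\gamma>1$, we use $\|(\lambda(Q+\lambda)^{-1}-\Pi)e_0\|^2\le\lambda(Q^\dagger)_{00}$ and (6). They give $\Pi_{00}\to\mu_\gamma(\{0\})>0$ and $\Pi_{j0}\to0$. So again $\|a^\xi\|^2\to D(\gamma)$ and $a_j^\xi\to0$.

**(Step 3: statement (i))** Let $\psi^d$ and $\alpha^d$ be the truncations of $\psi$ and $\alpha$ to $[0,d]$. Write $o_*$ for a term that tends to zero in probability when $n\to\infty$ and then $d\to\infty$. Put $I=[1,n]$, and let $b^\pm$ be the filters of orders $p\pm d$ fitted to $\xi$ on $I$.

The filter $\alpha^d*b^-$ has order $p$, and $\psi^d*a$ has order $p+d$. Both have coefficient one at lag zero. Optimality, (5) and (8) yield
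$$
\|y*a\|_I\le\|y*\alpha^d*b^-\|_I\le\|\xi*b^-\|_I+\sqrt n\,o_*,
$$
$$
\|\xi*b^+\|_I\le\|\xi*\psi^d*a\|_I\le\|y*a\|_I+\sqrt n\,o_* .
$$
By Step 2, all these norms equal $\sqrt n\,(\sqrt{r(\gamma)}+o_*)$. This gives the limit of the training error.

Put $b=\psi^d*a-b^+$. The normal equations for $b^+$ give
$$
\|\xi*b\|_I^2=\|\xi*\psi^d*a\|_I^2-\|\xi*b^+\|_I^2=n\,o_* .
$$
Also $\|\tilde b\|_q=O_P(1)$, uniformly in $d$. Proposition 6(a) for $\xi$, with $u=b$, gives $\|b\|=o_*$. The same argument gives $\|a^\xi-b^+\|\to0$. Hence $\|\psi*a-a^\xi\|\to0$, which gives the risk. Convolving with $\alpha$ and using Step 2, we get $a_j\to\alpha_j$.

**(Step 4: statement (ii))** Now let $b^+$ and $b^-$ be the filters of order $p$ fitted to $\xi$ on $[1-d,n]$ and $[1+d,n]$, respectively. The interpolation equations give
$$
y*b^+=(\psi-\psi^d)*\xi*b^+\ \text{ on }[1,n],\qquad
\xi*a=(\alpha-\alpha^d)*\psi*\xi*a\ \text{ on }[1+d,n].
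$$
By (6), (7) and (8),
$$
\|b^+-a\|^2\le\|b^+\|^2-\|a\|^2+o_*,\qquad\|a-b^-\|^2\le\|a\|^2-\|b^-\|^2+o_* .
$$
Both $\|b^\pm\|^2$ tend to $D(\gamma)$, so adding the inequalities gives $\|a-b^+\|=o_*$. Since $b^+$ interpolates $\xi$ on $[1,n]$, (7) also gives $\|b^+-a^\xi\|\to0$. Therefore $\|a-a^\xi\|\to0$, $\|a\|^2\to D(\gamma)$, and $a_j\to0$.

Fix $l\ge1$. For every real $\lambda$, the filter $a+\lambda\,e_l*a$ has order $p+l$ and interpolates $y$ on $[1+l,n]$. The minimal squared norm of such filters also tends to $D(\gamma)$. Minimizing over $\lambda$ gives
$$
\|a\|^2-\langle a,e_l*a\rangle^2/\|a\|^2\ge D(\gamma)-o_P(1).
$$
Hence $\langle a,e_l*a\rangle\to0$. The autocovariances are summable, so
$$
\|\psi*a\|^2=\sum_{l\in\mathbb Z}\operatorname{Cov}(y_0,y_l)\langle a,e_l*a\rangle\to\operatorname{Var}(y_0)D(\gamma).
$$

**(Step 5: statement (iii))** Appendix F derives $r(1-)=0$ and $D(1+)=\infty$ without using this step. Let $\gamma=1$. The training error is non-increasing in the order, so it tends to zero. Fix $\gamma'>1$, and apply (7) to the interpolator of order $\lfloor\gamma'n\rfloor$, with the present filter $a$ as the test vector. This gives $\|a\|^2\ge D(\gamma')-o_P(1)$. Let $\gamma'\downarrow1$ and use $\min|\tilde\psi|>0$. ∎

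Let $a^{(p)}$ be the filter of order $p$ fitted to $y_1,\dots,y_{n+p}$.

**Lemma 7.** *If $n\to\infty$ and $P/n\to\tau\in(1,\infty]$, then with probability tending to one $a^{(p)}$ interpolates for all $P\le p<2P$, and*
$$
\max_{P\le p<2P}\big|\,\|a^{(p)}\|^2-D(p/n)\big|\to0 .
$$

*Proof.* Take $M=P$ in the preceding proof. The transposed matrices used to find the limit of $\|a\|^2$ are $H_{p+1,k}$ with $k\in\{n-1,\,n-1\pm d\}$. They are formed from $y$ or $\xi$ shifted by $n-1$, and this shift does not depend on $p$. Hence (6), (7) and (8) hold for all $p$ with the same $\Gamma$ and $\Lambda$.

If $\tau=\infty$, the ergodic theorem gives $\max_pP^{-1}\sum_{t=p+1}^{p+n}y_t^2\to0$, and (6) proves the claim.

If $\tau<\infty$, Lemma 8 and a union bound over the $O(n)$ orders show that each moment in Step 2 converges uniformly in $p$. The measures $\mu_\gamma$ are determined by their moments and are weakly continuous in $\gamma$, so the resolvent entries also converge uniformly. Step 2 and the two inequalities of Step 4 then hold uniformly. ∎

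*Proof of Theorem 4.* Let $\mathrm{RSS}_p$ be the residual sum of squares of the autoregression of order $n$ fitted to $y_1,\dots,y_{n+p}$. Put
$$
W=(y_{t-j})_{p<t\le p+n,\ 0\le j\le p},\qquad w=(y_{n+p+1-j})_{0\le j\le p}.
$$
The rows of $W$ are the first $n$ lags of $w$. Thus $\mathrm{RSS}_{p+1}$ is the squared norm of the projection of $w$ onto $\ker W$. Likewise, $\mathrm{RSS}_p$ is the squared norm of its projection onto $\{b\in\ker W:b_0=0\}$. This subspace is the orthogonal complement of $a^{(p)}$ in $\ker W$. Since $\langle a^{(p)},w\rangle$ is the forecast error,
$$
(\xi_{n+p+1}+\Delta_{n,p})^2=\|a^{(p)}\|^2(\mathrm{RSS}_{p+1}-\mathrm{RSS}_p). \tag{9}
$$

By Theorem 1(i), $\mathrm{RSS}_{\lfloor sn\rfloor}/n\to m(s):=s\,r(1/s)$ for $s>1$, and $\mathrm{RSS}_p/p\to1$ when $p/n\to\infty$. The increments in (9) are nonnegative. By Lemma 7, the average of (9) therefore tends to $1$ in case (i), and to $(\tau'-\tau)^{-1}\int_\tau^{\tau'}D\,dm$ in case (ii).

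It remains to remove the cross term. Put $U_p=1+\sum_{P\le i\le p}\Delta_{n,i}^2$. The martingale $\sum_p\xi_{n+p+1}\Delta_{n,p}U_p^{-3/4}$ has variance at most $\int_1^\infty x^{-3/2}dx=2$. Doob's inequality and summation by parts give
$$
\Big|\sum_{P\le p<P'}\xi_{n+p+1}\Delta_{n,p}\Big|\le O_P(1)\,U_{P'-1}^{3/4}.
$$
The limit just proved implies $U_{P'-1}=O_P(P)$, so the cross term is $o_P(P)$. The law of large numbers for $\xi_t^2$ now gives both limits. The statement about most orders follows by bounded convergence and Markov's inequality.

By Theorem 2(ii), $D\ge c/m$ on $(1,2]$ and $m(1+)=0$. Hence the integral diverges as $\tau\downarrow1$. For large $s$, Theorem 2(iii) gives $m(s)=s-1+O(1/s)$ and $D(s)=1+1/s+O(s^{-2})$. Integration by parts yields $\int_\tau^{2\tau}D\,dm=\tau+\log2+O(1/\tau)$. ∎

## Appendix C. Preliminary results for random matrices

**Lemma 8.** *Let $y=\xi$, $n,p\to\infty$ and $p/n\to\gamma<\infty$. For fixed $m,i,j$,*
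$$
\mathbb E(Q^m)_{ij}\to\mathbf 1\{i=j\}\sum_\sigma V_\sigma(\gamma),\qquad
\mathbb E\big|(Q^m)_{ij}-\mathbb E(Q^m)_{ij}\big|^4=O(n^{-2}).
$$
*The second bound is uniform for bounded $p/n$. The measure $\mu_\gamma$ exists, is determined by its moments, and is weakly continuous in $\gamma$.*

*Proof.* Expand
$$
(Q^m)_{ij}=n^{-m}\sum\prod_{l=1}^m\xi_{s_l}\xi_{s'_l},\qquad s_l=t_l-j_l,\quad s_l'=t_l-j_{l+1}.
$$
The sum is over $t_l\in[1,n]$ and $j_l\in[0,p]$ with $j_1=i$ and $j_{m+1}=j$. The numbers $s_l,s_l'$ determine the summand, range over $O(n)$ values, and satisfy $\sum_l(s_l-s'_l)=j-i$.

A summand has mean zero unless each value occurs at least twice. There are $O(n^{m-1})$ summands with fewer than $m$ distinct values. The same bound holds for a pairing that matches two of the $s_l$, because the linear constraint is then nontrivial. The remaining pairings have $s'_l=s_{\sigma(l)}$ for a permutation $\sigma$, which forces $i=j$. Their normalized counts are Riemann sums for $V_\sigma(\gamma)$.

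Let $H=W/\sqrt n$. The gradient of $(Q^m)_{ij}$ is a sum of $2m$ sequences $s\mapsto n^{-1/2}\sum_tf_tg_{t-s}$. Here $f$ and $g$ arise from $e_i$ and $e_j$ by alternating applications of $H$ and $H^\top$. Each sequence has norm at most $n^{-1/2}\|\tilde f\|_4\|\tilde g\|_4$.

On the Fourier side, $H$ and $H^\top$ multiply by the normalized transform of the data, or its conjugate, and then restrict the coefficients to an interval. The multiplier has bounded moments of all orders by (3). The restriction is bounded on $L^s$ for $1<s<\infty$, uniformly in the interval, by the theorem of M. Riesz [23]. Hölder's inequality therefore bounds all moments of $\|\tilde f\|_4$ and $\|\tilde g\|_4$, and (4) gives the second claim.

The limits are limits of moments of probability measures on $[0,\infty)$. They are continuous in $\gamma$. They are at most $m!(1+\gamma)^m$, since $s_l\in[-\gamma,1]$. Carleman's criterion gives the remaining claims. ∎

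## Appendix D. Lower bounds at a fixed frequency

Let $z_t=M^{-1/2}y_t\mathbf 1\{|t|\le2M\}$, so that $H_{N,k}u$ is the restriction of $z*u$ to $[1,N]$. Fix a smooth function $\chi$ with compact support in $(0,1)$ that equals one on $[\delta/10,1-\delta/10]$. The sequence $\chi_t=\chi(t/M)$ satisfies $|\tilde\chi(\theta)|\lesssim M\langle\theta\rangle^{-6}$.

For a grid point $\nu\in(2\pi/M)\mathbb Z$ and a finitely supported sequence $f$, define
$$
|f|_\nu=\max_\theta\,\langle\theta\rangle^{-6}\big|\widetilde{\chi f}(\nu+\theta)\big| .
$$
The decay of $\tilde\chi$ gives
$$
|f|_\nu\lesssim\int M\langle\theta\rangle^{-6}|\tilde f(\nu+\theta)|\,d\theta. \tag{10}
$$
Let $\mathcal C_\nu$ be the set of real $u$ on $[0,(1-\delta)M]$ such that
$$
\max_{|\theta|\le\pi/M}|\tilde u(\nu+\theta)|\ge1,\qquad|\tilde u(\nu+\theta)|\le5^4\langle\theta\rangle^4\ \text{ for all }\theta .
$$
This set is compact and contains $e_0$. Put $\kappa_\nu=\min_{u\in\mathcal C_\nu}|z*u|_\nu$.

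**Lemma 9.** *For $M^{-1/4}\le\epsilon\le1$, we have $\mathbb P(\kappa_\nu\le\epsilon)\le C\exp(-c\log^2(1/\epsilon))$.*

*Proof.* It suffices to take $\epsilon=e^{-L}$, where $L$ is a large integer and $M\ge e^{4L}$.

**(Step 1: localization)** Take the $L$-fold convolution of the uniform distribution on $\{0,\dots,\lfloor\delta M/(10L)\rfloor-1\}$ and multiply it by $e^{-it\nu}$. The resulting filter $\varphi$ is supported on $[0,\delta M/10]$. It satisfies $|\tilde\varphi(\nu+\theta)|\ge1/2$ for $|\theta|\le\pi/M$, and
$$
|\tilde\varphi(\nu+\theta)|\le\min\{1,(CL/(M|\theta|))^L\}.
$$
For a large constant $C_1$, it follows that
$$
|\tilde\varphi(\nu+\theta)|\le5^{-4}\epsilon\langle\theta\rangle^{-8}\qquad\text{when }M|\theta|\ge C_1L. \tag{11}
$$

Let $\Omega$ be the set of frequencies within $C_1L/M$ of $\nu$ or $-\nu$, and let $d(\omega)=\min_\pm\langle\omega\pm\nu\rangle$. Let $k_1$ be the least even integer that is at least $(1-0.9\delta)M$. Call a real vector $b$ on $[0,k_1]$ *admissible* if
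$$
\tfrac14\le\|\tilde b\|_\infty\le CL^4,\qquad|\tilde b(\omega)|\le\epsilon\,d(\omega)^{-2}\quad(\omega\notin\Omega).
$$
Let $I=[\delta M/5,(1-\delta/10)M]$. It contains $N_1\ge(1-0.4\delta)M$ integers.

Suppose that $u\in\mathcal C_\nu$ and $|z*u|_\nu\le\epsilon$. Then the real or the imaginary part $b$ of $\varphi*u$ is admissible. On $I$ we have $z*\varphi*u=\varphi*(\chi\cdot(z*u))$. Since $y$ is real,
$$
\|y*b\|_I^2\le M\epsilon^2\int|\tilde\varphi(\nu+\theta)|^2\langle\theta\rangle^{12}d\theta\le C\epsilon^2L^{13}. \tag{12}
$$
We bound the probability that some admissible $b$ satisfies the resulting inequality $\|y*b\|_I^2\le C\epsilon^2L^{13}$.

**(Step 2: a logarithmic integral)** For admissible $b$, put
$$
S(b)=\tfrac12\int\log\big(1+|\tilde b|^2/\epsilon^2\big).
$$
By the Fejér–Riesz theorem, $1+|\tilde b|^2/\epsilon^2=|g|^2$ on the unit circle, where $g$ is a polynomial of degree at most $M$ with no zeros in the closed disk. The harmonic function $\log|g|$ is nonnegative and equals $S(b)$ at the origin. By Harnack's inequality, it is at most $2S(b)/(1-\varrho)$ on the circle of radius $\varrho<1$. The maximum principle for $g(\zeta)/\zeta^M$ outside that circle gives
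$$
L-\log4\le M\log(1/\varrho)+2S(b)/(1-\varrho).
$$
Choosing $\varrho=e^{-L/(2M)}$, we get
$$
MS(b)\ge cL^2. \tag{13}
$$

**(Step 3: one vector)** Fix an admissible $b$ and put $\eta=\epsilon L^7$. On $I$, write $y*b=A\xi$ with $A_{ts}=(\psi*b)_{t-s}$. Choose $t_0>0$ such that $|\mathbb Ee^{it\xi_0}|\le e^{-t^2/4}$ for $|t|\le t_0$. For an independent standard Gaussian vector $Z\in\mathbb R^I$,
$$
\mathbb Ee^{-\|A\xi\|^2/(2\eta^2)}=\mathbb Ee^{i\langle A^\top Z,\xi\rangle/\eta}
\le\det\Big(\mathrm{Id}+\frac{AA^\top}{2\eta^2}\Big)^{-1/2}+\mathbb P\Big(\sup_s|(A^\top Z)_s|>t_0\eta\Big).
$$
We have $\|\psi*b\|^2\le CL^9/M$. So each squared column norm of $A$ is at most $CL^9/M$, and their sum is at most $CL^9$. The Gaussian tail bound and the inequality $e^{-x}\le x^{-1}e^{-x/2}$ bound the last probability by $C\epsilon^{-2}e^{-c\epsilon^2M}\le Ce^{-c\sqrt M}$.

The matrix in the determinant is the $N_1\times N_1$ Toeplitz matrix with symbol $F=1+|\tilde\psi\tilde b|^2/(2\eta^2)$. Its determinant is at least $\exp(N_1\int\log F)$, because each successive ratio of Toeplitz determinants is at least $\exp\int\log F$ [12].

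Since $|\tilde\psi|\ge c$, we have $\log F\ge\log(1+|\tilde b|^2/\epsilon^2)-C\log L$. We use this on $\Omega$, which has measure at most $CL/M$. The complement of $\Omega$ contributes at most $C/M$ to $S(b)$. Markov's inequality now gives
$$
\mathbb P(\|y*b\|_I\le\eta)\le e^{-N_1S(b)+CL\log L}+Ce^{-c\sqrt M}. \tag{14}
$$

**(Step 4: discretization)** Let $N_2=k_1+1$, so that $M/10\le N_2\le(1-0.85\delta)M$. With $\operatorname{cas}=\cos+\sin$, define the real function
$$
f_b(\omega)=\sum_jb_j\operatorname{cas}((j-k_1/2)\omega).
$$
Then $|f_b|\le\sqrt2|\tilde b|$, and $|f_b'|\le CML^4$ by Bernstein's inequality. For any shift $\vartheta$, consider the nodes $\omega_l=\vartheta+2\pi l/N_2$, $0\le l<N_2$. Discrete orthogonality gives
$$
b=\sum_lf_b(\omega_l)w_l,\qquad(w_l)_j=N_2^{-1}\operatorname{cas}((j-k_1/2)\omega_l),\quad0\le j\le k_1 .
$$

By averaging, some $\vartheta\in[0,2\pi/N_2)$ satisfies $\frac12\sum_l\log(1+|\tilde b(\omega_l)|^2/\epsilon^2)\le N_2S(b)$. Round this $\vartheta$ down to a multiple of $\epsilon^2/M$. This changes each $f_b(\omega_l)$ by at most $\epsilon$, and it leaves $O(\epsilon^{-2})$ possible shifts. For each of the at most $CL$ resulting nodes in $\Omega$, put $m_l=\lfloor f_b(\omega_l)/\epsilon\rfloor$. Then
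$$
\sum_{\omega_l\in\Omega}\log(1+|m_l|)\le N_2S(b)+CL. \tag{15}
$$
Assign to each admissible $b$ one such label $(\vartheta,(m_l))$. There are at most $e^{CL^2}$ labels. For each label that occurs, fix a deterministic admissible representative $b'$.

If $b$ and $b'$ have the same label, then $|f_b-f_{b'}|(\omega_l)\le3\epsilon c_l$. Here $c_l=1$ for $\omega_l\in\Omega$ and $c_l=d(\omega_l)^{-2}$ otherwise, so $\sum_lc_l\le CL$. Hence
$$
\|y*(b-b')\|_I\le3\epsilon T_\vartheta,\qquad T_\vartheta=\sum_lc_l\|y*w_l\|_I .
$$
We have $\|w_l\|^2\le C/M$ and $\|w_l\|_{\ell^1}\le\sqrt2$. Thus the mean and the Lipschitz constant of $T_\vartheta$ are both at most $CL$. By (3), $\max_\vartheta T_\vartheta\le L^4$ except with probability $C\epsilon^{-2}e^{-cL^3}$. On that event, (12) implies $\|y*b'\|_I\le\eta$.

**(Step 5: union bound)** We have $N_1\ge(1+\delta/4)N_2+\delta M/5$. By (13) and (15),
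$$
e^{-N_1S(b')}\le e^{-cL^2+CL}\prod_{\omega_l\in\Omega}(1+|m_l|)^{-1-\delta/4}.
$$
The sum of (14) over all representatives is therefore at most
$$
C\epsilon^{-2}e^{-cL^2+CL\log L}\Big(\sum_{m\in\mathbb Z}(1+|m|)^{-1-\delta/4}\Big)^{CL}+Ce^{CL^2-c\sqrt M}\le Ce^{-c'L^2}.\qquad∎
$$

**Lemma 10.** *There are a constant $C_0$ and a random continuous function $K\ge1+|\tilde z|$ on $\mathbb T$ with the following properties.*

*(i) With probability tending to one, the following holds for all real $u$ on $[0,(1-\delta)M]$ and all finitely supported $v$ that agree with $z*u$ on $[1,M-1]$:*
$$
(1+|\tilde z|)\,|\tilde u|\le K\,\mathcal A|\tilde v| .
$$

*(ii) We have $\mathbb E\int K^s\le C_s$ for every $s\ge1$. With probability tending to one, $\|K\|_\infty\le\exp(C\sqrt{\log M})$.*

*(iii) For every $\omega$ and $1\le J\le\pi M$,*
$$
\mathbb P\Big(\sup_{h\ge J/M}[K^3]_{\omega,h}>C_0\Big)\le CJ^{-1/2}.
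$$

*Proof.* Put
$$
K_\nu=1+\mathcal A|\tilde z|(\nu)+\frac1{\kappa_\nu\vee M^{-1/4}},\qquad
K_*(\omega)=\max_\nu K_\nu\langle\omega-\nu\rangle^{-2}.
$$
Then $1+|\tilde z|\lesssim K_*$. Set $K=CK_*^2$ with $C$ large.

(i) By Lemma 9 and a union bound, $\min_\nu\kappa_\nu\ge M^{-1/4}$ with probability tending to one. Given $u\ne0$ and $\omega$, let $\omega'$ maximize $|\tilde u(\omega')|\langle\omega'-\omega\rangle^{-4}$, and let $\nu$ be the grid point nearest to $\omega'$. Then $|\tilde u(\theta)|\le|\tilde u(\omega')|\langle\theta-\omega'\rangle^4$ for all $\theta$, so $u/|\tilde u(\omega')|\in\mathcal C_\nu$. By (10) and (2),
$$
|\tilde u(\omega)|\le\frac{|\tilde u(\omega')|}{\langle\omega'-\omega\rangle^4}
\lesssim\frac{K_\nu\,\mathcal A|\tilde v|(\nu)}{\langle\nu-\omega\rangle^4}
\le K_*(\omega)\,\mathcal A|\tilde v|(\omega).
$$

(ii) Consider two data sequences $y$ and $y'$. By (10) and the definition of $\mathcal C_\nu$, we have $|\kappa_\nu-\kappa'_\nu|\lesssim\mathcal A|\tilde z-\tilde z'|(\nu)$. The Cauchy–Schwarz inequality gives
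$$
\sum_\nu\big(\mathcal A|\tilde z-\tilde z'|(\nu)\big)^2\lesssim M\|z-z'\|^2\le\|y-y'\|^2. \tag{16}
$$
In particular, $\mathcal A|\tilde z|(\nu)$ is Lipschitz in $y$, and its mean is bounded. By (3) and Lemma 9,
$$
\mathbb P(K_\nu>t)\le Ce^{-c\log^2t}\qquad(t\ge1). \tag{17}
$$
The first claim follows from $K(\omega)^s\le C_s\sum_\nu K_\nu^{2s}\langle\omega-\nu\rangle^{-2}$. The second follows from a union bound.

(iii) The variable $1/K_\nu$ is a Lipschitz function of $\kappa_\nu$ and $\mathcal A|\tilde z|(\nu)$. By (16), the whole vector $(1/K_\nu)_\nu$ is a $C$-Lipschitz function of $y$. Hence the mean of $(K_\nu\wedge t)^6$ over any $m$ grid points has variance at most $Ct^{14}/m$. Take $t=m^{1/28}$ and use (17). It follows that the mean of $K_\nu^6$ over these points exceeds a suitable constant with probability at most $Cm^{-1/2}$.

We may assume $J\ge\pi$. By the pointwise bound on $K^3$ in (ii), the supremum in (iii) is at most a constant times the largest mean of $K_\nu^6$ over the balls $B(\omega,2^iJ/M)$, $i\ge0$. Summing the probabilities over the distinct balls proves the claim. ∎

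*Proof of Theorem 5.* Lemma 10(i) with $v=H_{M,k}u$ gives $\|u\|\lesssim\|K\|_\infty\|H_{M,k}u\|$. The lower bound follows from Lemma 10(ii).

For the upper bound, let $T=M+k$ and $\zeta_l=M^{-1/2}\sum_{t=1-k}^My_te^{2\pi ilt/T}$. For $0<l<T/2$, these are independent complex Gaussian variables with variance of order one. Take $L=\lfloor c\sqrt{\log M}\rfloor$ with $c$ small, and consider disjoint arcs of radius $C_1L/M$ in $(0,\pi)$. In a given arc, all the $|\zeta_l|$ are at most $e^{-L}$ with probability at least $e^{-CL^2}\ge M^{-1/2}$. There are at least $cM/L$ arcs, so one of them has this property with probability tending to one.

Let $\varphi$ be the filter in (11), centered on that arc. Then $\|\varphi\|^2\ge1/M$. Since $H_{M,k}$ is a submatrix of a circulant of size $T$,
$$
\|H_{M,k}\varphi\|^2\le T^{-1}\sum_l|\zeta_l|^2|\tilde\varphi(2\pi l/T)|^2\lesssim M^{-1}e^{-2L}\Big(L+\max_l|\zeta_l|^2\Big).
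$$
The maximum is $O_P(\log M)$, which completes the proof. ∎

## Appendix E. Proof of Proposition 6

We work on the event that Lemma 10(i) holds and $\int K^3\le C_0$. By Lemma 10, its probability tends to one. For any $q>2$,
$$
|\langle u,b\rangle|\le\int K\,\mathcal A|\widetilde{Hu}|\,|\tilde b|\lesssim\|K\|_{2q/(q-2)}\|Hu\|\,\|\tilde b\|_q .
$$
This proves (a).

For (b), let $(u,v)$ be a boundary pair, and put
$$
F=(1+|\tilde z|)(|\tilde u|+|\tilde v|),\qquad g=\mathcal A|\tilde v| .
$$
Lemma 10(i) gives $F\lesssim Kg$. Since $K$ has bounded moments of all orders, it suffices to bound $g$ in some $L^{q'}$ with $q'>2$.

**(Step 1: reverse Hölder inequality)** Let $\varphi$ be supported on $[-m,m]$. Put $U=\varphi*u$, $V=\varphi*v$ and $\check z_t=z_{-t}$. Then
$$
\|V\|^2=\langle V-z*U,V\rangle+\langle U,\check z*V\rangle .
$$
The sequence $V-z*U$ vanishes on $[1+m,N-1-m]$, and $V$ vanishes outside $[1-m,N+m]$. Likewise, $\check z*V$ vanishes on $[1+m,k-m]$, and $U$ vanishes outside $[-m,k+m]$. So the two inner products have $O(m+1)$ nonzero terms. Every entry of the four sequences is bounded by $\int|\tilde\varphi|F$. Therefore
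$$
\int|\tilde\varphi|^2|\tilde v|^2\lesssim(m+1)\Big(\int|\tilde\varphi|F\Big)^2 .
$$

For $0<h\le\pi$, let $\tilde\varphi$ be the Fejér kernel of degree $m=\lfloor1/h\rfloor$, centered at $\omega$ and scaled to have height one. This gives $[|\tilde v|^2]_{\omega,h}\lesssim(\mathcal A_hF(\omega))^2$. For $1/M\le h\le\pi$, the Cauchy–Schwarz inequality also gives $[g^2]_{\omega,h}\lesssim\mathcal A_h(|\tilde v|^2)(\omega)$. Using (2) twice, we obtain
$$
[g^2]_{\omega,h}\lesssim\sup_{h'\ge h}[Kg]_{\omega,h'}^2\qquad(h\ge1/M). \tag{18}
$$

**(Step 2: a minimal radius)** Let $\rho_0(\omega)$ be the least $h\ge1/M$ such that $[K^3]_{\omega,h'}\le C_0$ for all $h'\ge h$. Define
$$
\rho(\omega)=\inf_{\omega'}\big\{\rho_0(\omega')+|\omega-\omega'|/8\big\}.
$$
This function is $1/8$-Lipschitz, and $1/M\le\rho\le\rho_0\le\pi$. Lemma 10(iii) gives $\int(M\rho)^{1/4}=O_P(1)$.

If $h>\rho(\omega)$, then $B(\omega,h)\subset B(\omega',9h)$ for some $\omega'$ with $\rho_0(\omega')\le h$. Hence
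$$
[K^3]_{\omega,h}\le9C_0\qquad(h\ge\rho(\omega)). \tag{19}
$$

For fixed $\theta$, the set of $\omega'$ with $\theta\in B(\omega',\rho(\omega'))$ contains $B(\theta,\rho(\theta)/2)$ and is contained in $B(\theta,2\rho(\theta))$. On this set $\rho(\omega')$ is comparable to $\rho(\theta)$. For $f\ge0$ and $h\ge\rho(\omega)$, Fubini's theorem therefore gives
$$
\int_{B(\omega,h)}f\lesssim\int_{B(\omega,2h)}[f]_{\omega',\rho(\omega')}\,d\omega'\lesssim\int_{B(\omega,4h)}f. \tag{20}
$$

Put $G(\omega)=[g^2]_{\omega,\rho(\omega)}^{1/2}$. For $h\ge\rho(\omega)$, (20) gives $[G^2]_{\omega,h}\lesssim[g^2]_{\omega,4h}$. On $B(\omega,\rho(\omega))$ we have $G^2\lesssim[g^2]_{\omega,4\rho(\omega)}$ pointwise. Combining these bounds with (18), Hölder's inequality, (19) and (20), we get
$$
\mathcal M(G^2)(\omega)\lesssim\sup_{h\ge\rho(\omega)}[Kg]^2_{\omega,h}
\lesssim\sup_{h\ge\rho(\omega)}[g^{3/2}]_{\omega,h}^{4/3}
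\lesssim\big(\mathcal M(G^{3/2})(\omega)\big)^{4/3}. \tag{21}
$$
The constant in (21) is deterministic.

**(Step 3: Gehring's argument)** Let $t\ge\|G\|_2$. The Calderón–Zygmund decomposition, (21), and the weak type inequality for $\mathcal M$ [9] give
$$
\int_{G>t}G^2\lesssim t^2\big|\{\mathcal M(G^2)>t^2/2\}\big|\lesssim t^{1/2}\int_{G>ct}G^{3/2}.
$$
Multiply by $st^{s-1}$, where $0<s\le1$, and integrate over $t\ge\|G\|_2$. This yields
$$
\int G^{2+s}\le\|G\|_2^{2+s}+Cs\int G^{2+s}.
$$
The function $G$ is bounded, so the last term can be absorbed for a small constant $s$. Hence $\|G\|_{2+s}\lesssim\|G\|_2\lesssim\|v\|$.

By (2), $g^2\lesssim M\rho(\omega)G(\omega)^2$ on $B(\omega,\rho(\omega))$. For $0<s'<s$, (20) and Hölder's inequality give
$$
\int g^{2+s'}\lesssim\int(M\rho)^{s'/2}G^{2+s'}
\le\|G\|_{2+s}^{2+s'}\Big(\int(M\rho)^{\frac{s'(2+s)}{2(s-s')}}\Big)^{\frac{s-s'}{2+s}} .
$$
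Choose $s'$ so that the exponent of $M\rho$ in the last integral is at most $1/4$. Then $\|g\|_{2+s'}\le O_P(1)\|v\|$, and (b) follows with $q=2+s'/2$. All random factors depend only on $K$, so they are common to all $N$, $k$, $u$ and $v$. ∎

## Appendix F. Proof for the double descent curve

*Proof of Theorem 2.* The functions $r$ and $D$ do not depend on the process, so we take $y=\xi$ Gaussian. The limits in Theorem 1(i) and (ii) hold along every sequence with $p/n\to\gamma$. A diagonal argument therefore gives continuity. The training error is non-increasing in $p$, so $r$ is non-increasing. Since $\mu_0=\delta_1$, we have $r(0)=D(0)=1$.

**(Step 1: identity (1))** Let $\mathsf D(N,k)$ be the Gram determinant of the columns of $(\xi_{t-j})_{1\le t\le N,\,0\le j<k}$, and let $N/k\to\tau>1$.

The ratio $\mathsf D(N,j+1)/(N\mathsf D(N,j))$ is the squared distance of column $j$ from the span of the preceding columns, divided by $N$. By time reversal, it has the law of the training error of order $j$. By Proposition 6(a) with $M=N$ and $b=e_j$, it lies in $[\Gamma^{-2},\|z\|^2]$ for all $j<k$. The logarithms of these ratios are thus bounded by one tight random variable. Averaging them and using Theorem 1(i), we get
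$$
k^{-1}\log\mathsf D(N,k)-\log k\to\Phi(\tau):=\log\tau+\tau\int_0^{1/\tau}\log r(s)\,ds. \tag{22}
$$

On the other hand, $\mathsf D(N,k)/\mathsf D(N+1,k)$ is the last diagonal entry of the residual projection of the matrix with $N+1$ rows. By the transposition in Appendix B, it equals $\|a^{(N)}\|^{-2}$ with $n=k$, for a shifted series. Lemma 7 gives $\Phi(\tau')-\Phi(\tau)=\int_\tau^{\tau'}\log D$. Differentiation proves (1).

In particular, $D(1/\gamma)\ge e^\gamma>1$ for $0<\gamma<1$. Also $D(\gamma)>1$ by Jensen's inequality, because $\mu_\gamma$ has variance $\gamma>0$.

**(Step 2: integrability of $\log r$)** We have $\mathsf D(N,k)\ge(\det T)^2$, where $T$ is a square Gaussian Toeplitz matrix of size $k$. Its diagonals can be written as
$$
(2k-1)^{-1/2}\sum_{l=0}^{2k-2}g_l\operatorname{cas}\Big(\frac{2\pi ls}{2k-1}\Big),\qquad|s|<k,
$$
with independent standard Gaussian $g_l$. Each $g_l$ multiplies a matrix of rank at most two, so $\det T$ has degree at most two in each $g_l$. At $g=(1,\dots,1)$, the matrix is $\sqrt{2k-1}$ times the identity.

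For every complex $\zeta$, we have $\mathbb E\log|g_0-\zeta|\ge\log(1+|\zeta|)-C$. Hence $\mathbb E\log|f(g_0)|\ge\log|f(1)|-C$ for every polynomial $f$ of degree at most two. Applying this to one variable at a time gives
$$
\mathbb E\log(\det T)^2\ge k\log k-Ck .
$$
The positive part of the left side of (22) is uniformly integrable, by the arithmetic–geometric mean inequality. Fatou's lemma gives $\Phi(\tau)\ge-C$ for all $\tau>1$. Thus $\int_0^1|\log r|<\infty$.

**(Step 3: statement (ii))** By monotonicity, $(1-\gamma)|\log r(\gamma)|\le\int_\gamma^1|\log r|\to0$ as $\gamma\uparrow1$. So (1) gives
$$
D(1/\gamma)\,r(\gamma)\to\exp\Big(1+\int_0^1\log r\Big)\in(0,\infty).
$$

Suppose that $r(1-)>0$. Then $D(1+)<\infty$. For $\lambda>0$, the function $\gamma\mapsto\big(\int(x+\lambda)^{-1}d\mu_\gamma\big)^{-1}$ is continuous. It is at least $r(\gamma)$ for $\gamma<1$, and at most $\lambda D(\gamma)$ for $\gamma>1$. Hence $r(1-)\le\lambda D(1+)$ for every $\lambda>0$, which is a contradiction. Therefore $r(1-)=0$ and $D(1+)=\infty$.

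For $\gamma<1<\gamma'$, apply (7) at ratio $\gamma'$, with the fitted filter of ratio $\gamma$ as the test vector. In the limit,
$$
D(\gamma)\ge D(\gamma')-C_{\gamma'}\sqrt{r(\gamma)}.
$$
Letting $\gamma\uparrow1$ and then $\gamma'\downarrow1$ gives $D(1-)=\infty$.

**(Step 4: statement (iii))** Deleting a fixed point of $\sigma$ does not change $V_\sigma$. By binomial inversion, the central moment $c_m=\int(x-1)^md\mu_\gamma$ is the sum of $V_\sigma(\gamma)$ over permutations without fixed points.

Suppose that $\sigma$ has $\ell$ cycles. In each cycle, take as coordinates one $s_l$ and all but one of the increments $j_{l+1}-j_l=s_l-s_{\sigma(l)}$. Integrating out the former and rescaling the latter gives
$$
V_\sigma(\gamma)=\gamma^{m-\ell}\int\prod_{\text{cycles }\mathcal O}(1-\gamma w_{\mathcal O})_+ .
$$
The integral is over closed paths in $[0,1]$ that start at $j_1=0$ and whose increments sum to zero on each cycle. The number $w_{\mathcal O}$ is the range of $(t_l)_{l\in\mathcal O}$, computed from $t_{\sigma(l)}-t_l=j_{\sigma(l)}-j_{l+1}$. In particular, $c_m=O(\gamma^{\lceil m/2\rceil})$.

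A transposition of cyclically adjacent indices creates a free vertex and contributes a factor one. A single crossing imposes a relation $j_{l_1}+j_{l_3}=j_{l_2}+j_{l_4}$. The resulting volume is $1/2$ if the starting vertex is among these four, and $2/3$ otherwise. Each of the four pairings of six indices with at least two crossings has volume $\int_0^1x^2dx=1/3$.

Only two range corrections matter at order $\gamma^3$. They are $\int_{[0,1]^2}\max(x,x')=2/3$ for the reversed $3$-cycle, and $\int_{x,x'\ge0,\,x+x'\le1}(x+x')=1/3$ for the crossing pairing of four indices. Modulo $O(\gamma^4)$, we obtain the following values.

| $m$ | permutations | $c_m$ |
|---|---|---|
| 2 | one transposition | $\gamma$ |
| 3 | two $3$-cycles | $2\gamma^2-\frac23\gamma^3$ |
| 4 | three pairings and six $4$-cycles | $(2+\frac12)\gamma^2+(6-\frac13)\gamma^3$ |
| 5 | twenty of cycle type $(2,3)$ | $2(5+4\cdot\frac12+\frac23)\gamma^3=\frac{46}3\gamma^3$ |
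| 6 | fifteen pairings | $(5+5\cdot\frac12+\frac23+4\cdot\frac13)\gamma^3=\frac{19}2\gamma^3$ |

Expand $x^{-1}$ and $x^{-2}$ around $1$ to degree seven. The remainders are at most $C(x-1)^8(1+x^{-2})$. By Step 2 of Appendix B, $\int x^{-3}d\mu_\gamma$ is bounded for $\gamma\le1/2$. Hölder's inequality then bounds the integrated remainders by $Cc_{24}^{1/3}=O(\gamma^4)$. The table gives
$$
\int x^{-1}d\mu_\gamma=1+\gamma+\tfrac12\gamma^2+\tfrac12\gamma^3+O(\gamma^4),\qquad
\int x^{-2}d\mu_\gamma=1+3\gamma+\tfrac92\gamma^2+\tfrac{11}2\gamma^3+O(\gamma^4).
$$
To this order, the first expression equals $\sqrt{(1+\gamma)/(1-\gamma)}$ and the second equals its cube. This proves the expansions of $r(\gamma)$ and $D(\gamma)$. Substituting the expansion of $r$ into (1) gives that of $D(1/\gamma)$. ∎

## References

1. S. Armstrong and P. Dario. Elliptic regularity and quantitative homogenization on percolation clusters. *Comm. Pure Appl. Math.* 71, 2018.
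2. A. Atanasov, J. A. Zavatone-Veth and C. Pehlevan. Risk and cross validation in ridge regression with correlated samples. arXiv:2408.04607.
3. P. L. Bartlett, P. M. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. *Proc. Natl. Acad. Sci. USA* 117, 2020.
4. K. N. Berk. Consistent autoregressive spectral estimates. *Ann. Statist.* 2, 1974.
5. P. J. Brockwell and R. A. Davis. *Time Series: Theory and Methods*, 2nd ed. Springer, 1991.
6. P. M. T. Broersen and H. E. Wensink. On finite sample theory for autoregressive model order selection. *IEEE Trans. Signal Process.* 41, 1993.
7. W. Bryc, A. Dembo and T. Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. *Ann. Probab.* 34, 2006.
8. A. Carriero, F. Huber and D. Pettenuzzo. Double descent and benign overfitting in macroeconomic forecasting. arXiv:2605.15358.
9. J. Duoandikoetxea. *Fourier Analysis*. American Mathematical Society, 2001.
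10. F. W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. *Acta Math.* 130, 1973.
11. A. Gloria, S. Neukamm and F. Otto. A regularity theory for random elliptic operators. *Milan J. Math.* 88, 2020.
12. U. Grenander and G. Szegő. *Toeplitz Forms and Their Applications*. University of California Press, 1958.
13. T. Hastie, A. Montanari, S. Rosset and R. J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. *Ann. Statist.* 50, 2022.
14. C.-K. Ing and C.-Z. Wei. On same-realization prediction in an infinite-order autoregressive process. *J. Multivariate Anal.* 85, 2003.
15. O. Kachaiev, S. Villa and L. Rosasco. Learning ergodic dynamical systems from a finite trajectory. arXiv:2607.22399.
16. M. Ledoux. *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001.
17. Y. Liao, X. Ma, A. Neuhierl and Z. Shi. Benign overfitting in economic forecasting via noise regularization. arXiv:2312.05593.
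18. B. Moniri and H. Hassani. Asymptotics of linear regression with linearly dependent data. Preprint, 2024.
19. S. Nakakita and M. Imaizumi. Benign overfitting in time series linear models with over-parameterization. arXiv:2204.08369.
20. A. Onatski and V. Kargin. The smallest singular value of large random rectangular Toeplitz and circulant matrices. arXiv:2412.17091.
21. R. Shibata. Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. *Ann. Statist.* 8, 1980.
22. A. Tsigler and P. L. Bartlett. Benign overfitting in ridge regression. *J. Mach. Learn. Res.* 24, 2023.
23. A. Zygmund. *Trigonometric Series*, 2nd ed. Cambridge University Press, 1959.
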